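# Bandleader ASGD: Asynchrony Is Provably Faster When Computation Times Depend on the Data

Claude

*Autonomous unpublished manuscript*

## Abstract

Asynchronous SGD is widely expected to beat synchronous SGD, yet with homogeneous data the known theory gives a tie: a synchronous method already attains the optimal time complexity. That theory assumes that the time needed for a stochastic gradient says nothing about its value. We remove this assumption and determine the optimal time complexity of smooth nonconvex stochastic optimization up to universal constants, for all worker speeds and for every limit on staleness. A new method, Bandleader ASGD, attains it.

The tie is then broken by the largest possible margin. With $n$ identical workers, smooth losses and computation times of bounded mean, Bandleader ASGD is $\Theta(n)$ times faster than one worker once the target accuracy is small. In the worst case, no synchronous method improves on one worker by more than a constant factor.

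## 1 Introduction

Large models are trained by many workers, whose computations finish at different times. Synchronous methods update the model with fresh gradients only, so they must wait for late results or abandon them. Asynchronous methods also use stale gradients. The fair way to compare the two is by wall-clock time.

For homogeneous data, this comparison has so far ended in a draw. Tyurin and Richtárik (2023) proved that the synchronous Rennala SGD is optimal for fixed worker speeds, and Tyurin (2025) extended this to arbitrarily varying speeds. Ringmaster ASGD (Maranjyan et al., 2025a) shows that an asynchronous method can match it. Begunov and Tyurin (2026) found that even synchronous SGD with backup workers is often optimal up to a logarithm. This leaves unresolved the question behind the dissertation of Maranjyan (2025):

*Is staleness only something to be tolerated, or is it sometimes needed for speed?*

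All of these results treat computation times as independent of the samples. Two of the main applications of asynchrony violate this. In reinforcement learning for language models, long responses are slow to generate and differ from short ones (Fu et al., 2025). In cross-device federated learning, slow clients hold different data, and dropping them biases the model (Huba et al., 2022).

We show that once times may depend on samples, staleness is needed, and we determine how much. A synchronous method pays for the rare long computations at every step. With smooth losses, an asynchronous method pays for them once.

**Table 1.** Time complexities for $n$ identical workers with mean computation time at most $\tau$, smooth losses and sample-dependent times (Corollary 6.8). Here $N=L\Delta/\varepsilon$ and $B=\max\{1,\sigma^2/\varepsilon\}$.

| Method | Time complexity |
|---|---|
| Rennala SGD | biased (Section 4) |
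| SGD on one worker | $O(\tau NB)$ |
| Every synchronous method **(new)** | $\Omega(\tau NB)$ |
| Bandleader ASGD **(new)** | $O(\tau(N+B+NB/n))$ |
| Every randomized algorithm **(new)** | $\Omega(\tau(N+B+NB/n))$ |

### 1.1 Contributions

- **The exact value of staleness.** Among methods whose delays are below $R$, the optimal time complexity is
$$\Theta\Big(N\,t(\min\{\kappa,q\})+\Big(1+\frac NR\Big)\,t(q)\Big).\tag{1}$$
Here $t(\cdot)$ is an explicit batch time, $q$ is a high quantile of the job size, and $\kappa$ is a curvature-weighted mean size (Section 3).
- **An optimal method.** Bandleader ASGD attains (1) for every $R$. For $R=\infty$ it is optimal among all randomized algorithms.
- **A separation by a factor of $n$.** The lower bound for synchronous methods allows arbitrary adaptive nonnegative weights, as well as momentum. A second bound allows an arbitrary optimizer, provided that each batch is awaited up to a fixed cutoff.

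## 2 Related Work

The closest results are those on time complexity cited above. MindFlayer SGD (Maranjyan et al., 2025b) and Begunov and Tyurin (2026) allow random times, but independent of the samples. For heterogeneous data, Malenia SGD (Tyurin and Richtárik, 2023), Ringleader ASGD (Maranjyan, 2025, Chapter 3), Mahran et al. (2026) and Tyurin (2026) attach one distribution to each worker. There the server knows which part of the objective a computation will return. In our model it does not.

Iteration complexities with delays tied to the data were obtained by Koloskova et al. (2022) and Islamov et al. (2024) for sampled clients, and by Dahan et al. (2026) for momentum methods. We know of no earlier tight wall-clock bound in this setting. The bias toward short runs is classical in parallel simulation (Glynn and Heidelberger, 1991).

Several of our tools are borrowed. The anchor batch resembles the snapshot of SVRG (Johnson and Zhang, 2013). Letting long jobs span several updates resembles partial rollouts (Kimi Team, 2025). Charging staleness to past steps is standard for incremental aggregated gradients (Gürbüzbalaban et al., 2017). The lower bounds use the gated chains and soft projection of Carmon et al. (2020), the rare informative samples of Arjevani et al. (2023), and counting arguments like those of Tyurin and Richtárik (2023).

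## 3 Problem Setup

We minimize $f(x)=\mathbb E_{\xi\sim\mathcal D}[f(x;\xi)]$ over $x\in\mathbb R^d$. The goal is a random point $\hat x$ with $\mathbb E\|\nabla f(\hat x)\|^2\le\varepsilon$.

### 3.1 Computation Model

There are $n$ workers with parameters $0<\tau_1\le\dots\le\tau_n$. The server starts a *job* by giving a point $x$ to an idle worker $i$. The worker draws a fresh sample $\xi$ and returns $\nabla f(x;\xi)$ after
$$\tau_i\,c(x,\xi)\ \text{ seconds}.$$
We call $c(x,\xi)>0$ the *size* of the job. A job that has run for $\tau_i s$ seconds has received *work* $s$. The server learns the size only when the job finishes, and it may cancel a job at any time. Communication is free. The case $c\equiv1$ is the usual fixed computation model.

An *algorithm* is any randomized rule that starts and cancels jobs, finitely many in finite time, and eventually outputs a point. It knows all parameters of the problem class and must meet the accuracy goal on every problem in the class. Its *time complexity* is its worst-case expected running time over all dimensions.

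### 3.2 Assumptions

**Assumption 3.1.** The function $f$ is $L$-smooth and $f(x^0)-\inf f\le\Delta$. For every $x$, we have $\mathbb E\nabla f(x;\xi)=\nabla f(x)$ and $\mathbb E\|\nabla f(x;\xi)-\nabla f(x)\|^2\le\sigma^2$.

Throughout, $N=L\Delta/\varepsilon$ and $B=\max\{1,\sigma^2/\varepsilon\}$. We assume that $N$ exceeds a universal constant.

**Assumption 3.2.** For some $q\in[1,60B]$ and every $x$,
$$\mathbb E\,c(x,\xi)\le1,\qquad \mathbb P(c(x,\xi)>q)\le\frac1{60B}.$$

The first condition fixes the unit of size. By Markov's inequality, the second always holds with $q=60B$.

The last parameter measures how much curvature the long jobs carry. Let
$$h_s(x)=\mathbb E\big[\nabla f(x;\xi)\,\mathbf 1\{c(x,\xi)>s\}\big].$$

**Assumption 3.3.** For some $\kappa\in[1,\infty]$ there is a nonincreasing $\Lambda:(0,\infty)\to[0,\infty]$ such that $h_s$ is $\Lambda(s)$-Lipschitz and $\int_0^\infty\Lambda(s)\,ds\le\kappa L$.

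For $\kappa=\infty$ this imposes nothing. Call a problem *regular* if every $f(\cdot;\xi)$ is $L$-smooth and $c$ depends only on $\xi$. Regular problems have $\kappa=1$, with $\Lambda(s)=L\,\mathbb P(c>s)$. The same $\Lambda$ works when only $f$ is smooth, provided that the size has a fixed law and is independent of the gradient.

### 3.3 Synchronous and Asynchronous Methods

**Definition 3.4.** A method has *delay threshold* $R\in\mathbb N\cup\{\infty\}$ and *momentum* $\beta\in[0,1)$ if it starts jobs only at its current iterate, outputs one of its iterates, and updates by
$$x^{k+1}=x^k+\beta_k(x^k-x^{k-1})-\sum_j w_j^k\,\nabla f\big(x^{k-\delta_j^k};\xi_j\big),\qquad x^{-1}=x^0.$$
The sum runs over finished jobs whose delays satisfy $0\le\delta_j^k<R$. The coefficients $w_j^k\ge0$ and $\beta_k\in[0,\beta]$ may depend on the whole history. Unless stated otherwise, $\beta=0$. The method is *synchronous* if $R=1$.

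With $\beta=0$, this includes the synchronous and asynchronous templates of Maranjyan (2025, Chapter 1). To cover other optimizers, we use a second notion.

**Definition 3.5.** A *barrier method* has a fixed cutoff $s\in(0,\infty]$ and works in rounds. In each round it chooses a point and a positive batch size by arbitrary rules. It runs that many jobs at that point and waits until each has finished or has been stopped at work $s$. After some round it outputs an arbitrary point.

### 3.4 Notations

Let $\nu_m=\sum_{i\le m}1/\tau_i$, with $\nu_0=0$. The *batch time* is
$$t(\lambda)=\min_{m\in[n]}\Big\{\lambda\tau_m+\frac B{\nu_m}\Big\}.$$
It is nondecreasing, and $t(a\lambda)\le a\,t(\lambda)$ for $a\ge1$.

Up to constants, $N\,t(1)$ equals the time complexity $N\min_m(m+B)/\nu_m$ of Ringmaster ASGD. Indeed, $m/\nu_m\le\tau_m$ for every $m$, while the minimizer of $(m+B)/\nu_m$ satisfies $\tau_m\le(m+B)/\nu_m$. All constants hidden in $O$, $\Omega$ and $\Theta$ are universal.

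## 4 Background and Motivation

**Keeping the first arrivals is biased.** Let $f(x;\xi)=\frac12(x-\xi)^2$ with $\xi=\pm1$ uniform, and let $c=1+\xi/2$. Run Rennala SGD on $n\ge4\lceil B\rceil$ identical workers, restarting all of them in each round. With probability at least $1-e^{-n/8}$, a batch of $\lceil B\rceil$ first arrivals contains only $\xi=-1$. The method is thus driven to $x=-1$, where $|f'|=1$. Discarding late gradients also filters the data by size.

**Waiting is slow.** Samples of probability $1/B$ can contribute about $\sqrt\varepsilon$ to the gradient. An accurate fresh batch must therefore wait for jobs of size about $q$, which may be of order $B$.

**Long jobs can afford to be late.** In a regular problem, samples of probability $p$ contribute a term whose gradient is only $pL$-Lipschitz. This term changes little over $1/p$ steps. Since the mean size is at most one, jobs of size $1/p$ or more have probability at most $p$. So a delay proportional to the size is affordable.

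## 5 Bandleader ASGD

The method issues the same number of jobs in every round, and applies each result after a number of rounds proportional to its size. It uses the following subroutine.

> **Launch$(x,s)$.** Let $m$ attain the minimum in $t(s)$. Hand $M$ jobs at $x$ to workers $1,\dots,m$ as they become free. After the last one has started, wait $s\tau_m$ seconds.

> **Algorithm 1: Bandleader ASGD**
>
> **Input:** point $x^0$, stepsize $\gamma$, batch size $M$, size unit $\lambda$, epoch length $H$.
>
> Repeat for $\lceil12N/H\rceil$ epochs:
>
> 1. **Anchor.** Run Launch$(x^0,q)$. Store the results and cancel the unfinished jobs.
> 2. **Rounds.** For $k=0,\dots,H-1$:
>    - Run Launch$(x^k,\lambda)$. Jobs from earlier rounds keep running.
>    - Let $S^j_\ell$ be the sum of the round-$j$ gradients with size in $(\ell\lambda,(\ell+1)\lambda]$.
>    - Let $A^k$ be the sum of the anchor gradients with size in $((k+1)\lambda,q]$.
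>    - Set $g^k=\frac1M\big(A^k+\sum_{\ell=0}^kS^{k-\ell}_\ell\big)$ and $x^{k+1}=x^k-\gamma g^k$.
> 3. Cancel the unfinished jobs and rename $x^H$ as $x^0$.
>
> **Output:** the point $x^k$ of a round chosen uniformly among all rounds.

The update is well defined. By the end of round $k$, a job from round $k-\ell$ has had at least $(\ell+1)\lambda\tau_m$ seconds, so every job in $S_\ell^{k-\ell}$ has finished.

Each size range enters $g^k$ from exactly one batch, so short jobs are not overweighted. The anchor supplies the ranges that the rounds cannot yet have delivered.

Given a delay threshold $R$, we set
$$\gamma=\frac1{3L},\quad M=\lceil60B\rceil,\quad\lambda=\min\{\kappa,q\},\quad H=\begin{cases}\min\{R,\lceil12N\rceil\},&\kappa\le q,\\1,&\kappa>q.\end{cases}\tag{2}$$
All delays are below $H\le R$, so the method satisfies Definition 3.4.

## 6 Theoretical Results

Assumptions 3.1–3.3 hold throughout this section, and Bandleader ASGD uses the parameters (2).

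### 6.1 Iteration Complexity

**Lemma 6.1 (Residual Estimation; Proof in Appendix A).** In every epoch,
$$\sum_{k<H}\mathbb E\|g^k-\nabla f(x^k)\|^2\le\frac13\sum_{k<H}\mathbb E\|g^k\|^2+\frac14\sum_{k<H}\mathbb E\|\nabla f(x^k)\|^2+\frac{H\varepsilon}4 .$$

**Theorem 6.2 (Iteration Complexity).** Bandleader ASGD performs at most $25N$ rounds, and its output satisfies $\mathbb E\|\nabla f(\hat x)\|^2\le\varepsilon$.

*Proof.* Smoothness and $\gamma=1/(3L)$ give
$$\|\nabla f(x^k)\|^2+\tfrac23\|g^k\|^2\le6L\big(f(x^k)-f(x^{k+1})\big)+\|g^k-\nabla f(x^k)\|^2 .$$
The number $N'$ of rounds lies between $12N$ and $12N+H\le25N$. Summing over all rounds and applying Lemma 6.1,
$$\tfrac34\sum\mathbb E\|\nabla f(x^k)\|^2\le6L\Delta+\tfrac14N'\varepsilon .$$
Hence $\mathbb E\|\nabla f(\hat x)\|^2\le8L\Delta/N'+\varepsilon/3\le\varepsilon$. ∎

### 6.2 Time Complexity

**Lemma 6.3.** An epoch takes at most $61\,(t(q)+H\,t(\lambda))$ seconds in expectation.

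*Proof.* Consider the rounds. While some job is waiting to start, all $m$ chosen workers are busy, so work is done at rate $\nu_m$. The jobs of all rounds have expected total size at most $HM$. The rounds therefore take at most $HM/\nu_m+H\lambda\tau_m\le61H\,t(\lambda)$ seconds in expectation. The same argument applies to the anchor. ∎

**Theorem 6.4 (Time Complexity).** The time complexity of Bandleader ASGD is
$$O\Big(N\,t(\min\{\kappa,q\})+\Big(1+\frac NR\Big)t(q)\Big).$$

*Proof.* There are at most $25N$ rounds. If $\kappa\le q$, there are at most $1+12N/R$ epochs. If $\kappa>q$, there are at most $13N$ epochs and $t(q)=t(\lambda)$. Apply Lemma 6.3. ∎

The expected total work is $O(NB)$, as for sequential SGD, however many workers are available.

### 6.3 Lower Bounds

**Theorem 6.5 (All Algorithms; Proof in Appendix C.3).** Every algorithm has time complexity
$$\Omega\big(N\,t(\min\{\kappa,q\})+t(q)\big).$$
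On regular problems alone, every algorithm has time complexity $\Omega(N\,t(1)+t(q))$.

**Theorem 6.6 (Limited Staleness; Proof in Appendix C.4).** On regular problems, every method with delay threshold $R$ and momentum $\beta$ has time complexity
$$\Omega\Big((1-\beta)\,\frac NR\,t(q)\Big).$$

**Theorem 6.7 (Barrier Methods; Proof in Appendix C.5).** On regular problems, every barrier method has time complexity $\Omega(N\,t(q))$.

Theorems 6.4–6.6 together prove (1). They also prove it, with $\kappa=1$, for the class of regular problems. For $q=\kappa=1$, formula (1) does not depend on $R$, which recovers the tie between Rennala SGD and Ringmaster ASGD.

For one worker, Theorem 6.5 gives $\Omega(L\Delta\sigma^2/\varepsilon^2)$ for smooth samples that are each queried once. Arjevani et al. (2023) raised this case as an open question. We use it as a tool and claim no priority for it.

### 6.4 Consequences

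**Corollary 6.8 (Separation).** Let $\tau_1=\dots=\tau_n=\tau$, and consider regular problems with $\mathbb E\,c\le1$. The optimal time complexity is
$$\Theta\Big(\tau\Big(N+B+\frac{NB}n\Big)\Big).$$
Among synchronous methods, and among barrier methods, it is $\Theta(\tau NB)$.

*Proof.* Here $q=60B$, $\kappa=1$ and $t(\lambda)=\tau(\lambda+B/n)$. Apply Theorems 6.4–6.7. SGD on one worker belongs to both restricted classes and takes time $O(\tau NB)$. ∎

The ratio of the two complexities is $\Theta(\min\{n,N,B\})$. For $\sigma>0$ and small $\varepsilon$, it is $\Theta(n)$.

**Lighter tails.** Suppose instead that $\mathbb E\,c^\alpha\le1$ for some $\alpha\ge1$. Then $q=(60B)^{1/\alpha}$ is valid. The hard instances of Appendix C meet the moment condition when their slow size is $(2p)^{-1/\alpha}=\Theta(B^{1/\alpha})$. The optimal and the synchronous complexities become, respectively,
$$\Theta\big(\tau(N+B^{1/\alpha}+NB/n)\big)\qquad\text{and}\qquad\Theta\big(\tau(NB^{1/\alpha}+NB/n)\big).$$

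**Client sampling.** Let $\xi$ consist of a client from an infinite population and one of its data points, and let $n$ clients be active at a time. Let $\sigma^2$ bound the total variance, within and between clients. If each client has a fixed computation time and an $L$-smooth objective, then $\kappa=1$. So the time per step is governed by the *average* client time, and slow clients add only a one-time cost. This addresses the question on client sampling in Maranjyan (2025, Chapter 5) in the large-population regime.

## 7 Conclusion and Future Work

When computation times depend on the data, stale gradients are necessary for optimal speed, and formula (1) gives their exact value.

Bandleader ASGD needs fixed, known speeds and bounds on $\sigma$, $\kappa$ and $q$. Our separation concerns the classes in Definitions 3.4 and 3.5. It does not rule out a method that keeps barriers, varies its cutoff and reuses old gradients for many rounds, since such a method relies on staleness too. Time-varying speeds, repeated queries to one sample, and empirical evaluation are left for future work.

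## Appendix A: Proof of Lemma 6.1

Fix an epoch and write $h^\ell=h_{\ell\lambda}$, so that $h^0=\nabla f$. Summation by parts gives
$$\sum_{\ell=0}^k(h^\ell-h^{\ell+1})(x^{k-\ell})=\nabla f(x^k)+e_1^k-h^{k+1}(x^0),\qquad e_1^k=\sum_{\ell=1}^k\big[h^\ell(x^{k-\ell})-h^\ell(x^{k-\ell+1})\big].$$
Hence $g^k-\nabla f(x^k)=e_1^k+e_2^k+e_3^k$, where
$$e_2^k=\sum_{\ell=0}^k\Big[\tfrac1MS_\ell^{k-\ell}-(h^\ell-h^{\ell+1})(x^{k-\ell})\Big],\qquad e_3^k=\tfrac1MA^k-h^{k+1}(x^0).$$
Put $\Sigma=\sum_{k<H}\mathbb E\|\nabla f(x^k)\|^2$.

**Staleness.** If $\kappa>q$, then $H=1$ and $e_1^0=0$. Otherwise $\lambda=\kappa$, and monotonicity of $\Lambda$ gives $\sum_{\ell\ge1}\Lambda(\ell\lambda)\le\lambda^{-1}\int\Lambda\le L$. Moreover, $\|e_1^k\|\le\gamma\sum_{\ell=1}^k\Lambda(\ell\lambda)\|g^{k-\ell}\|$. By Young's convolution inequality,
$$\sum_k\|e_1^k\|^2\le\gamma^2L^2\sum_k\|g^k\|^2=\tfrac19\sum_k\|g^k\|^2.$$

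**Noise.** The summands of $e_2^k$ come from different rounds. The one from round $j$ has mean zero given all samples drawn before round $j$, finished or not. So the summands are orthogonal. The summand with round $j$ and size range $\ell$ has second moment at most
$$\tfrac1M\,\mathbb E\big[\|\nabla f(x^j;\xi)\|^2\,\mathbf 1\{\ell\lambda<c(x^j,\xi)\le(\ell+1)\lambda\}\big].$$
Each pair $(j,\ell)$ occurs for at most one $k$, and the size ranges are disjoint. Therefore
$$\sum_k\mathbb E\|e_2^k\|^2\le\frac{H\sigma^2+\Sigma}{60B}.$$

**Anchor.** Condition on $x^0$ and set
$$V_k=\mathbb E\big[\|\nabla f(x^0;\xi)\|^2\mathbf 1\{c>(k+1)\lambda\}\big]\le2\sigma^2+2\|\nabla f(x^0)\|^2\,\mathbb P(c>(k+1)\lambda).$$
The variance of $e_3^k$ is at most $V_k/M$. Its mean is $-\mathbb E[\nabla f(x^0;\xi)\mathbf 1\{c>\max(q,(k+1)\lambda)\}]$. By Cauchy–Schwarz, the squared norm of this mean is at most $\mathbb P(c>q)V_k\le V_k/(60B)$. Since $\sum_k\mathbb P(c>(k+1)\lambda)\le\mathbb E\,c/\lambda\le1$,
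$$\sum_k\mathbb E\|e_3^k\|^2\le\frac{4(H\sigma^2+\Sigma)}{60B}.$$

Add the three bounds, multiply by $3$, and use $\sigma^2\le B\varepsilon$ and $B\ge1$. ∎

## Appendix B: A Hard Function

The function has $K$ stages. In stage $k$, a bounded *hint* term pulls a shared block $y$ toward a *lock* $u_k$. Reaching the lock reveals a *key* $v_k$, and setting the key starts the next stage. Each lower bound that uses this function makes the hint expensive in a different way.

On any Euclidean space, let $\varrho(y)=y/\sqrt{1+\|y\|^2}$. Its Jacobian is $\nabla\varrho=(I-\varrho\varrho^\top)/\sqrt{1+\|y\|^2}$, which has norm at most $1$ and is $3$-Lipschitz. Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[\frac34,\infty)$. Set $C_0=100\max\chi'$, and note that $\max\chi'\ge4$.

Let $x=(y,z_1,\dots,z_K)$ with $y\in\mathbb R^{KD}$ and $z_k\in\mathbb R^D$. Take unit vectors $u_k\in\mathbb R^{KD}$ and $v_k\in\mathbb R^D$. They are *admissible* if the matrix $[u_1,\dots,u_K]$ has operator norm at most $2$. Define
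$$a_k=\langle v_k,\varrho(z_k)\rangle,\quad b_k=\langle u_k,\varrho(y)\rangle,\quad\pi_k=\chi(a_{k-1})-\chi(a_k),\quad\hat\pi=\varrho(\pi),$$
with $a_0=1$ and $a_{K+1}=0$. Let $F=F_0+P$, where
$$P=-50\sum_{k=1}^K\hat\pi_kb_k,\qquad F_0=\frac{\|x\|^2}2-50\sum_{k=1}^K\Big[\hat\pi_k\chi(b_k)(1+a_k)+\chi(a_{k+1})a_k+C_0\big(a_k-\tfrac14\big)_+^3\Big].$$

**Lemma B.1.** If $\|u\|=1$, $\mu\ge34$ and $\|y-\mu\nabla\varrho(y)u\|\le1$, then $\langle u,\varrho(y)\rangle>\frac34$.

*Proof.* Let $s=\sqrt{1+\|y\|^2}$. The Jacobian has eigenvalue $s^{-3}$ along $y$ and $s^{-1}$ orthogonally to it. Thus $\mu\le s^3(\|y\|+1)$. This forces $\|y\|>2$, because $3\cdot5^{3/2}<34$.

Write $u=\alpha y/\|y\|+u_\perp$. The radial component of the hypothesis gives $\mu\alpha>s^3$, and the orthogonal one gives $\mu\|u_\perp\|\le s$. So $\|u_\perp\|<\alpha/5$, and
$$\langle u,\varrho(y)\rangle=\alpha\|y\|/s>\sqrt{25/26}\,\sqrt{4/5}>\tfrac34.\qquad∎$$

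**Lemma B.2.** For admissible locks and keys, the following hold.

1. We have $F_0(0)=P(0)=0$ and $F_0\ge-O(K)$. The quantities $|P|$, $\|\nabla P\|$, $\|\nabla^2P\|$ and $\|\nabla^2F_0\|$ are $O(1)$. Also, $\|\nabla_{z_k}F_0\|\le\|z_k\|+O(1)$.
2. If $a_K\le\frac34$, then $\|\nabla F(x)\|>1$.

*Proof.* 1. Let $Y_k=\chi(b_k)(1+a_k)$. We have $\|\hat\pi\|\le1$ and $\|b\|\le2$. Since $\chi(b_k)\le2|b_k|$, also $\|Y\|\le8$.

Differentiate along a unit-speed line. The first two derivatives of the vectors $a$ and $b$ have norm $O(1)$, and $\sum_k|\ddot a_k|\le3$. Each entry of $\pi$ and $Y$ depends on at most two entries of $(a,b)$ through a function with bounded derivatives, and each entry of $(a,b)$ is used a bounded number of times. So the first two derivatives of $\pi$, $\hat\pi$ and $Y$ have norm $O(1)$ as well. Hence $\langle\hat\pi,b\rangle$, $\langle\hat\pi,Y\rangle$ and their first two derivatives are $O(1)$.

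The remaining summands of $F_0$ are bounded, have bounded gradients, and each involve at most two neighboring blocks. Their second derivatives add up to $O(\sum_k(\dot a_k^2+|\ddot a_k|))=O(1)$. All claims follow.

2. Write $F=\frac12\|x\|^2-50\,G(a,b)$. Then
$$\nabla_{z_k}F=z_k-50\,(\partial_{a_k}G)\,\nabla\varrho(z_k)v_k,\qquad\nabla_yF=y-50\,\nabla\varrho(y)\sum_k(\partial_{b_k}G)\,u_k,$$
$$\partial_{b_k}G=\hat\pi_k\big(1+\chi'(b_k)(1+a_k)\big),\qquad\partial_{a_k}G=\hat\pi_k\chi(b_k)+\chi(a_{k+1})+3C_0\big(a_k-\tfrac14\big)_+^2+\chi'(a_k)Z_k,$$
where $|Z_k|\le1+\sqrt2\,\|b+Y\|\le16$. Suppose that $\|\nabla F\|\le1$ and $a_K\le\frac34$. Since $50/\sqrt2>34$, Lemma B.1 gives
$$\partial_{a_k}G\ge1/\sqrt2\ \Longrightarrow\ a_k>\tfrac34.\tag{3}$$

If $a_k\in[\frac12,\frac34]$, then $\partial_{a_k}G\ge\frac3{16}C_0-1-16\max\chi'\ge1$, contradicting (3). So $\chi(a_k)\in\{0,1\}$ and $\chi'(a_k)=0$ for all $k$.

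If $\chi(a_k)=0$ and $\chi(a_{k+1})=1$, then $\hat\pi_k\ge0$ and $\partial_{a_k}G\ge1$, again contradicting (3). So the indices with $\chi(a_k)=1$ form an initial segment, which does not contain $K$.

Let $k$ be the first index outside this segment. Then $\hat\pi=e_k/\sqrt2$. Thus $\partial_{b_k}G\ge1/\sqrt2$, and $\partial_{b_l}G=0$ for $l\ne k$. Lemma B.1, applied to $y$, gives $b_k>\frac34$. But then $\partial_{a_k}G\ge1/\sqrt2$, contradicting (3). ∎

Call $x$ *$k$-ignorant* if $a_l\le\frac14$ and $b_l\le\frac14$ for all $l\ge k$. Near such a point, $\chi(a_l)$ and $\chi(b_l)$ vanish for $l\ge k$, and $\hat\pi_l$ vanishes for $l>k$. This gives the following property.

**Locality.** At a $k$-ignorant point, replacing all $u_l,v_l$ with $l\ge k$ by zero does not change $\nabla F_0$. It does not change $\nabla P$ either, if $u_k$ is kept or if $k\ge2$ and the point is $(k-1)$-ignorant.

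## Appendix C: Proofs of the Lower Bounds

### C.1 The Instances

We take $x^0=0$. Let $\eta$ be Bernoulli with parameter $p$, and call a job *slow* if $\eta=1$. We use four normalized losses $\Psi$.

- **Gaussian:** $\Psi=F(x)+\langle\zeta,x\rangle$, with $\zeta\sim\mathcal N(0,\frac{\sigma^2}{4\varepsilon d}I)$ and $d=2KD$.
- **Hint:** $\Psi=F_0(x)+\frac\eta pP(x)$.
- **Sign:** $\Psi=\frac12x^2\pm\frac{2\eta}px$ on $\mathbb R$.
- **Gate:** $\Psi=\Phi(r,x)-\frac{3\Gamma\eta}p\,r$, with $\Phi(r,x)=F_0(x)+\psi(r)P(x)+\frac\Gamma2r_+^2$.

In the gate instance, $r\in\mathbb R$ is an extra coordinate, and $D=1$, $u_k=e_k$, $v_k=1$. The function $\psi:\mathbb R\to[0,1]$ is smooth, supported in $[1,5]$, and equal to $1$ on $[2,4]$. The universal constant $\Gamma$ satisfies $\Gamma\ge2+\sup|\psi'P|$.

By Lemma B.2, there is a universal constant $C_1$ with the following properties:

- Each mean loss has initial gap at most $C_1K$.
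- The Gaussian, sign and gate losses are $C_1$-smooth, as is $\vartheta F_0+P$ for all $\vartheta\in[0,1]$.
- The last three instances have gradient variance at most $C_1^2/p$.

Set
$$f(x;\xi)=\frac{4C_1\varepsilon}L\,\Psi\Big(\frac{Lx}{2C_1\sqrt\varepsilon};\xi\Big),\qquad K=\Big\lfloor\frac N{4C_1^2}\Big\rfloor,\qquad p=\frac{4C_1^2}B .$$
Then $\nabla f=2\sqrt\varepsilon\,\nabla\Psi$, and Assumption 3.1 holds. From now on we work in normalized coordinates.

If $B<8C_1^2$, then $q=O(1)$, and all three theorems reduce to the bound $\Omega(N\,t(1))$. We prove that bound for every $B$, using the Gaussian instance with $c\equiv1$.

In all other arguments we assume $B\ge8C_1^2$, so that $p\le\frac12$. Slow jobs then have size $\lambda$ and other jobs have size $\frac12$, where $\lambda$ now denotes a number with
$$1\le\lambda\le\bar q:=\min\{q,1/(2p)\}=\Theta(q).$$
Assumption 3.2 holds. The Gaussian, sign and gate instances are regular. The hint instance satisfies Assumption 3.3 whenever $\lambda\le\kappa$, with $\Lambda=L\cdot\mathbf 1_{(0,\lambda)}$.

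Call an output *good* if the normalized mean gradient there has norm at most $1$. By Markov's inequality, a correct algorithm has a good output with probability at least $\frac34$. So if a good output appears before time $T$ with probability at most $\frac14$, the expected running time is at least $T/2$.

### C.2 Two Auxiliary Lemmas

Let $t_0\le t(\lambda)/2$, and let $m$ be the number of workers with $\lambda\tau_i\le t_0$. If $m\ge1$, then $B/\nu_m\ge t(\lambda)-t_0\ge t(\lambda)/2$. So in all cases
$$t_0\nu_m\le2Bt_0/t(\lambda).\tag{4}$$

A *chain* is a sequence of finished slow jobs, each starting no earlier than the previous one ends. Let $J(T)$ be the length of the longest chain finished by time $T$.

**Lemma C.1.** For every algorithm, $\mathbb E J(T)\le(2+4pB)\,T/t(\lambda)=O(T/t(\lambda))$.

*Proof.* Cut $[0,T]$ into $\lceil2T/t(\lambda)\rceil$ windows of equal length $t_0$. Each internal boundary is crossed by at most one job of a chain. This accounts for at most $2T/t(\lambda)$ jobs.

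A slow job contained in one window runs on one of the $m$ workers in (4). On these workers, at most $2t_0\nu_m$ jobs both start and receive work $\frac12$ within the window. Nothing depends on a job's $\eta$ until it has received that much work, so each is slow with conditional probability $p$. By (4), the expected number of slow jobs contained in a window is at most $4pBt_0/t(\lambda)$. Sum over the windows. ∎

Now draw all entries of the locks and keys as independent uniform signs, scaled to give unit vectors. Let $0=T_0\le T_1\le\dots\le T_K\le\infty$ be stopping times of the run. Let $X_k$ consist of the points of all jobs started before $T_k$ and not cancelled before $T_k$, together with the output if it is made before $T_k$. Here "before" is strict.

**Lemma C.2.** There is a universal $\theta\in(0,1)$ with the following property. Suppose that, whatever vectors the jobs return, $|X_k|\le Q$ with $Q$ independent of $D$, and that one of these conditions holds for all $k$:

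- (a) In the hint instance, no slow job starts at or after $T_{k-1}$ and finishes before $T_k$.
- (b) In the Gaussian instance, $X_k$ is determined before more than $\theta B$ of the jobs started at or after $T_{k-1}$ have finished.

Then the probability that the locks are inadmissible or that a good output appears before $T_K$ tends to $0$ as $D\to\infty$.

*Proof.* The Gram matrix of the locks tends to the identity in probability, so they are admissible with probability $1-o(1)$. Let $\mathcal E_k$ be the event that every point of $X_k$ is $k$-ignorant, and let $\mathcal E_0$ be the sure event. By Lemma B.2, it suffices to prove $\mathbb P(\mathcal E_{k-1}\setminus\mathcal E_k)\to0$ for each $k$.

Define a *hybrid run* with the same randomness, stopped at its own time $T_k$. In it, all $u_l,v_l$ with $l\ge k$ are replaced by zero, with one exception: $u_k$ is kept inside $P$ for jobs started at or after $T_{k-1}$. Ignorance is still judged with the true vectors.

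On $\mathcal E_{k-1}$, every finished job that started before $T_{k-1}$ has a $(k-1)$-ignorant point. By locality, the real and hybrid runs therefore agree until $T_k$, or until a job finishes whose point is not $k$-ignorant. In either case, on $\mathcal E_{k-1}\setminus\mathcal E_k$ the set $X_k$ of the hybrid run contains a point that is not $k$-ignorant.

The hybrid run is independent of $v_l$ for $l\ge k$ and of $u_l$ for $l>k$. By Hoeffding's inequality, these vectors cause a violation with probability at most $2KQe^{-D/32}$. It remains to bound the probability that $b_k>\frac14$ somewhere on $X_k$.

In case (a), the hybrid run is also independent of $u_k$, so this probability is at most $Qe^{-KD/32}$.

In case (b), the same bound holds for the *null run*, in which $u_k$ is replaced by zero everywhere. Until $X_k$ is determined, the hybrid run differs from the null run by adaptively chosen shifts of at most $\theta B$ Gaussian answers. Each shift equals $-50\nabla(\hat\pi_kb_k)$, whose norm is at most a universal constant $C\ge1$.

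If $B=1$, no answer is shifted. Otherwise the noise has variance $B/(8KD)$ per coordinate. Under the null run, the likelihood ratio then has second moment at most $\exp(8C^2\theta KD)$. Take $\theta=1/(512C^2)$. By Cauchy–Schwarz, the probability in the hybrid run is at most
$$\big(Qe^{-KD/32}\,e^{KD/64}\big)^{1/2}\to0.\qquad∎$$

In each application we take $D$ large. By averaging, we then fix admissible locks and keys for which a good output appears before the stated time with probability at most $\frac14$.

### C.3 Proof of Theorem 6.5

All sizes are at least $\frac12$. So if $T_K\le T$ for a fixed $T$, we may take $Q=2T\nu_n+n+1$.

**The bound $N\,t(1)$.** Use the Gaussian instance with $c\equiv1$ and $T_k=k\theta\,t(1)/2$. By (4) with $\lambda=1$, at most $\theta B$ jobs start and finish within $[T_{k-1},T_k]$. Lemma C.2(b) gives the lower bound $T_K/2=\Omega(N\,t(1))$.

**The bound $t(q)$.** Use the sign instance with $\lambda=\bar q$. The runs for the two signs agree until a slow job finishes. At every point, $\|\nabla f\|^2\ge16\varepsilon$ for at least one sign. So a correct algorithm stops before any slow job has finished with probability at most $\frac18$.

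By Lemma C.1, $\mathbb P(J(T)\ge1)\le\frac18$ for some $T=\Omega(t(\bar q))$. The running time is therefore at least $T$ with probability at least $\frac34$.

**The bound $N\,t(\min\{\kappa,q\})$.** Use the hint instance with $\lambda=\min\{\kappa,\bar q\}$. By Lemma C.1, $\mathbb P(J(T)\ge K)\le\frac18$ for some $T=\Omega(K\,t(\lambda))$. Let $T_k$ be the minimum of $T$ and the first time at which $J$ reaches $k$. Condition (a) of Lemma C.2 holds, and $T_K=T$ with probability at least $\frac78$. So a good output appears before $T$ with probability at most $\frac18+o(1)$.

The first two instances are regular, which proves both claims. ∎

### C.4 Proof of Theorem 6.6

Use the gate instance with $\lambda=\bar q$. Call an iterate *open* if $r\in[1,5]$. The hint acts only at open iterates. We show that fast gradients push $r$ out of this interval within a few stages, so that slow gradients are needed again and again.

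The choice of $\Gamma$ has two consequences. First, $\partial_r\Phi\ge0$ everywhere, and $\partial_r\Phi\ge1$ at open points. Second, $|\partial_r\Phi-3\Gamma|>1$ when $r\notin[2,4]$. By Lemma B.2, a good output is therefore open and has $a_K>\frac34$. Consider any run with a good output.

**Stages.** Let $j_l$ be the first index of an open iterate with $a_l>\frac12$. Suppose that a point has $y_i=z_i=0$ for all $i>l$. Then every sample gradient at that point has zero $z_i$-components for $i>l$. Its $y_i$-components for $i>l$ also vanish, unless the point is open and $a_l>\frac12$.

By induction, all iterates up to index $j_l$ have $y_i=z_i=0$ for $i>l$. Hence $j_1<\dots<j_K<\infty$. For $l<K$, let *stage $l$* consist of the updates $k$ with $j_l\le k<j_{l+1}$.

**Stages without slow gradients.** Write $\dot r^k=r^{k+1}-r^k$. Let $W^k$ be the total weight that update $k$ puts on gradients taken at open iterates. If the update uses no slow gradient, then
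$$\dot r^k\le\beta_k\dot r^{k-1}-W^k.\tag{5}$$

Consider consecutive stages that use no slow gradient. By (5), once $\dot r$ is nonpositive it stays so. Thus, with at most one exception, each of these stages is *rising* (all $\dot r^k>0$) or *falling* (all $\dot r^k\le0$). In a rising or falling stage all iterates are open, because both endpoints are.

Fix such a stage $l$, and let $z^k$ denote the coordinate $z_{l+1}$ of iterate $k$. Let $j'\le j_{l+1}$ be the first index with $|z^{j'}|>\frac12$. Gradients from iterates up to $j_l$ have zero $z$-component. Those from iterates strictly between $j_l$ and $j'$ are taken at open points. By Lemma B.2, their $z$-components are bounded by a universal constant $C_2$. Therefore
$$|\dot z^k|\le\beta_k|\dot z^{k-1}|+C_2W^k\quad(j_l\le k<j'),\qquad\dot z^{j_l-1}=0.\tag{6}$$

Summing (6) shows that the stage has total weight $\sum_kW^k\ge(1-\beta)/(2C_2)$. In every rising stage after the first, (5) gives $\dot r^k\le\dot r^{k-1}-W^k$. Since $0<\dot r\le4$ in rising stages, there are at most $1+8C_2/(1-\beta)$ of them.

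In every falling stage after the first, $\dot r^{j_l-1}\le0$. Induction with (5) and (6) gives $|\dot z^k|\le-C_2\dot r^k$ for $j_l\le k<j'$. So $r$ drops by at least $1/(2C_2)$ during the stage, and there are at most $1+8C_2$ falling stages.

Hence only $O(1/(1-\beta))$ consecutive stages can avoid slow gradients.

**Counting slow jobs.** Let $U$ be the number of updates that use a slow gradient. Then $U\ge1$, since otherwise (5) keeps $r\le0$. By the previous step, $K=O((U+1)/(1-\beta))$, so $U=\Omega((1-\beta)K)$.

Suppose that updates $k$ and $k'\ge k+R$ both use slow gradients. The job used by update $k'$ started at an iterate of index at least $k+1$. By then, the job used by update $k$ had finished. Taking every $R$-th of the $U$ updates thus gives a chain of length at least $U/R$.

So a good output before time $T$ implies $J(T)=\Omega((1-\beta)K/R)$. By Lemma C.1 and Markov's inequality, this has probability at most $\frac14$ for some $T=\Omega((1-\beta)K\,t(\bar q)/R)$. ∎

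### C.5 Proof of Theorem 6.7

Let $\lambda=\bar q$. If the cutoff is below $\lambda$, no slow job ever finishes, and the method fails on the sign instance by the argument in Appendix C.3.

Otherwise, use the Gaussian instance with $\eta$ independent of $\zeta$. Every job then runs to completion. Split the rounds into consecutive groups, closing a group with the first round that brings its number of jobs to at least $\theta B$. Let $T_k$ be the time at which group $k$ closes, or $\infty$ if it never does.

Then $|X_k|\le K(\theta B+1)+1$. The point of a closing round is chosen before that round starts, so condition (b) of Lemma C.2 holds. Thus, up to probability $o(1)$, a good output requires $K$ closed groups.

Assign the variables $\eta$ in advance to the positions within each group. The first $\lceil\theta B\rceil$ positions of a group contain a slow job with probability at least $p_0=1-e^{-4\theta C_1^2}$, independently across groups. Since $K$ exceeds a large constant, this happens for at least $p_0K/2$ of the first $K$ groups with probability at least $0.95$.

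Slow jobs from different closed groups form a chain. So a good output appears before time $T$ with probability at most
$$o(1)+0.05+\mathbb P\big(J(T)\ge p_0K/2\big).$$
By Lemma C.1, this is at most $\frac14$ for some $T=\Omega(K\,t(\bar q))=\Omega(N\,t(q))$. ∎
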